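# A short proof of the phase transition for triple collisions on a comb

Claude

*Autonomous unpublished manuscript*

**Abstract.** Croydon and De Ambroggio proved that three independent simple random walks on the comb with teeth of height $\log^\alpha|j|$ collide infinitely often if $\alpha\le 1$, and finitely often if $\alpha>1$. We give a short, self-contained proof that also yields their lower bound on the growth of the number of collisions. It needs no killed heat kernels, exit-time estimates, effective resistances or second moments. Apart from elementary probability, the only result quoted is the Hewitt–Savage zero–one law.

## 1. Introduction

Given $h:\mathbb Z\to\{0,1,2,\dots\}$, the *comb with profile $h$* has vertices $(j,u)\in\mathbb Z^2$ with $0\le u\le h(j)$. Its edges join $(j,0)$ to $(j+1,0)$, and $(j,u)$ to $(j,u+1)$. It is a tree with degrees at most $3$. The *tooth* at $j$ consists of the $1+h(j)$ vertices with first coordinate $j$.

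Write $o=(0,0)$. Under $\mathbb P_x$, let $X,Y,Z$ be independent simple random walks, all started at $x$. Put
$$
C_N=\#\{1\le n\le N: X_n=Y_n=Z_n\},\qquad 0\le N\le\infty .
$$
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that depend only on the comb.

### Previous results

Krishnapur and Peres [9] discovered that two walks on a recurrent comb can collide only finitely often. Barlow, Peres and Sousi [2] located the transition for two walks on combs with polynomial profiles. Chen and Chen [3] proved that three walks collide infinitely often when the tooth heights are i.i.d. with finite mean.

Croydon and De Ambroggio [4] studied the profile
$$
h(j)=\lfloor\log^\alpha(|j|\vee1)\rfloor,\qquad \alpha>0. \tag{1}
$$
Their main theorem [4, Theorem 1.1] says that, $\mathbb P_o$-almost surely, $C_\infty<\infty$ if $\alpha>1$ and $C_\infty=\infty$ if $\alpha\le1$. Their Theorem 1.2 is the growth bound in part (b) below.

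To my knowledge, theirs is the only proof in the literature. Croydon, Shiraishi and Watanabe [6] follow its strategy on the four-dimensional random walk trace. De Ambroggio, Ng, Nitzschner and Scali [7] adapt its heat kernel estimates to other combs.

### The theorem

Fix $\alpha\ge0$ and let $\ell(t)=\log^\alpha(t+e)$ for $t\ge0$. This function is nondecreasing and at least $1$. It satisfies $\ell(4t)\lesssim\ell(t)$ and $\ell(t^{1/3})\gtrsim\ell(t)$.

**Theorem.** *On any comb with $1+h(j)\asymp\ell(|j|)$,*
$$
\mathbb P_o(X_n=Y_n=Z_n)\asymp\frac1{n\,\ell(n)},\qquad n\ge1. \tag{2}
$$

*(a) If $\alpha>1$, then $\mathbb E_oC_\infty<\infty$. In particular, $C_\infty<\infty$ holds $\mathbb P_o$-almost surely.*

*(b) If $\alpha\le1$, then $\mathbb P_o$-almost surely $C_\infty=\infty$, and moreover*
$$
\limsup_{N\to\infty}\frac{C_N}{\log^{1-\alpha}N\vee\log\log N}>0 .
$$

The profile (1) satisfies the hypothesis, so this contains both Theorem 1.1 and Theorem 1.2 of [4]. Every comb with bounded teeth falls under the case $\alpha=0$.

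### What is new

The contribution is the proof. The lower bound in (2) and the weaker assumption on $h$ are by-products.

Most of the work in [4] concerns $\alpha\le1$. There, resistance and exit-time estimates give pointwise off-diagonal lower bounds for killed heat kernels. These feed a second-moment argument at each spatial scale, for three arbitrary starting points. A conditional Borel–Cantelli lemma combines the scales. The growth bound needs another second-moment argument, with a separate heat kernel estimate when $\alpha=1$.

Two observations replace these steps.

1. **The upper bound implies the lower bound.** The mean horizontal distance of the walk is a multiple of its expected number of visits to $o$. An upper bound on return probabilities therefore confines the walk, and Hölder's inequality gives the lower bound in (2).
2. **No decomposition into spatial scales is needed.** For $\alpha\le1$, the expected number of collisions in $N$ steps from any vertex reachable by time $N$ is at most a constant times that from $o$. One use of the strong Markov property and a zero–one law then prove all of (b), including the case $\alpha=1$.

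Several ingredients are known. Lemma 1 is a standard type of inequality (see [1, 5]). Our proof of it combines the truncated Green function, as used in [2], with the classical interpretation of current as expected net edge crossings. Lemma 2 is a version of the upper bounds in [4, Lemmas 2.2 and 3.1], and its time threshold comes from there. Identity (7) is the discrete Tanaka formula. Comparing the root with the worst starting point and then applying a zero–one law is the scheme used for two walks in [2, Theorem 3.1 and Proposition 2.1]. No result of these papers is assumed below.

## 2. The upper bound

Let $p_n(x,y)=\mathbb P_x(X_n=y)/\deg y$, which is symmetric by reversibility. Let $V(x,r)$ be the number of vertices within graph distance $r$ of $x$.

**Lemma 1.** *For all vertices $x,y$, all $n\ge1$ and all $r>0$,*
$$
p_n(x,y)\le\frac{2r}{n}+\frac{2}{\min\{V(x,r),V(y,r)\}} .
$$

*Proof.* Fix $m\ge0$ and put $g(v)=\sum_{k=0}^{2m}p_k(x,v)$. For any neighbour $w$ of $v$, this is the expected number of steps from $v$ to $w$ among the first $2m+1$ steps of $X$. On a tree, successive crossings of an edge alternate in direction, so $|g(v)-g(w)|\le1$.

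Since $\sum_v g(v)\deg v=2m+1$, some $v$ within distance $r$ of $x$ has $g(v)\le(2m+1)/V(x,r)$. Hence
$$
g(x)\le r+\frac{2m+1}{V(x,r)} .
$$

In the inner product $\langle f_1,f_2\rangle=\sum_v f_1(v)f_2(v)\deg v$, the Markov property and symmetry give
$$
p_{i+k}(x,y)=\langle p_i(x,\cdot),p_k(y,\cdot)\rangle. \tag{3}
$$
The transition operator maps $p_k(x,\cdot)$ to $p_{k+1}(x,\cdot)$, and it is a contraction by Jensen's inequality. So $p_{2k}(x,x)=\|p_k(x,\cdot)\|^2$ is nonincreasing in $k$, and
$$
\|p_m(x,\cdot)\|^2\le\frac{g(x)}{m+1}\le\frac r{m+1}+\frac2{V(x,r)} .
$$
The same holds with $y$ in place of $x$. Now apply Cauchy–Schwarz to (3) with $i=\lfloor n/2\rfloor$ and $k=\lceil n/2\rceil$. ∎

For a vertex $x=(j,u)$, write $|x|=|j|$ for its horizontal distance from $o$.

**Lemma 2.** *If $1\le n\le N$ and $|x|\le N$, then for every $y$,*
$$
p_n(x,y)\lesssim
\begin{cases}
n^{-1/2}&\text{always},\\[2pt]
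(n\,\ell(n))^{-1/2}&\text{if } n\ge\ell(N)^3 .
\end{cases}
$$

*Proof.* Every vertex $v$ has $V(v,r)\ge r$, so Lemma 1 with $r=\sqrt n$ gives the first bound.

For the second, put $s=\sqrt{n/\ell(n)}$. Since $\ell(n)\le\ell(N)\le n^{1/3}$, we have
$$
\ell(N)\le n^{1/3}\le s\le N .
$$
We may assume $|y|\le2N$, as otherwise $p_n(x,y)=0$.

Let $v\in\{x,y\}$, and consider the teeth at horizontal distance between $s$ and $2s$ from $v$, on the side away from $o$ (either side if $|v|=0$). There are at least $s/2$ of them, and each has $\gtrsim\ell(s)\gtrsim\ell(n)$ vertices. These teeth, and the tooth containing $v$, have heights $\lesssim\ell(4N)\lesssim s$. They therefore lie within distance $As$ of $v$, for a constant $A$.

Thus $V(v,As)\gtrsim s\,\ell(n)$, and Lemma 1 with $r=As$ gives
$$
p_n(x,y)\lesssim\frac sn+\frac1{s\,\ell(n)}=\frac2{\sqrt{n\,\ell(n)}} .\qquad∎
$$

Take $x=o$ and $N=n$. Since $n\ge\ell(n)^3$ for all but finitely many $n$, we get
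$$
\max_y p_n(o,y)\lesssim(n\,\ell(n))^{-1/2},\qquad n\ge1. \tag{4}
$$
By independence, for every $x$,
$$
\mathbb P_x(X_n=Y_n=Z_n)=\sum_y\mathbb P_x(X_n=y)^3\le 9\max_y p_n(x,y)^2. \tag{5}
$$
Together, (4) and (5) give the upper bound in (2):
$$
\mathbb P_o(X_n=Y_n=Z_n)\lesssim\frac1{n\,\ell(n)}. \tag{6}
$$
This is summable when $\alpha>1$, which **proves (a)**.

## 3. The lower bound

From any vertex other than $o$, a step of the walk changes $|X_k|$ by zero on average. From $o$, it increases $|X_k|$ by $2/\deg o$ on average. Therefore
$$
\mathbb E_o|X_n|=2\sum_{k=0}^{n-1}p_k(o,o). \tag{7}
$$
By (4),
$$
\mathbb E_o|X_n|\lesssim 1+\sum_{k=1}^n\frac1{\sqrt{k\,\ell(k)}}\lesssim\sqrt{\frac n{\ell(n)}} .
$$
For the last step, the terms with $k\le n^{1/3}$ contribute $\lesssim n^{1/6}$, and the other terms have $\ell(k)\gtrsim\ell(n)$.

Let $R=2\,\mathbb E_o|X_n|$ and $D=\{y:|y|\le R\}$. Markov's inequality gives $\mathbb P_o(X_n\in D)\ge1/2$. Since $R\le2n$,
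$$
\#D\lesssim(R+1)\,\ell(2n)\lesssim\sqrt{n\,\ell(n)} .
$$
By Hölder's inequality,
$$
\mathbb P_o(X_n=Y_n=Z_n)\ge\sum_{y\in D}\mathbb P_o(X_n=y)^3\ge\frac{\mathbb P_o(X_n\in D)^3}{(\#D)^2}\gtrsim\frac1{n\,\ell(n)} .
$$
With (6), this **proves (2)**.

## 4. Infinitely many collisions

Let $\alpha\le1$ and $N\ge3$, and put $\mu_N=\mathbb E_oC_N$. By (2),
$$
\mu_N\asymp\sum_{n=1}^N\frac1{n\,\ell(n)}\asymp\log^{1-\alpha}N\vee\log\log N. \tag{8}
$$
In particular, $\mu_N\to\infty$. To prove (b), it suffices to show that the event
$$
F=\Big\{\limsup_{N\to\infty}C_N/\mu_N\ge\tfrac12\Big\}
$$
has probability one.

**The event $F$ has positive probability.** If $|x|\le N$, then (5), Lemma 2 and (8) give
$$
\mathbb E_xC_N\lesssim\sum_{1\le n<\ell(N)^3}\frac1n+\sum_{n=1}^N\frac1{n\,\ell(n)}\lesssim\log\log N+\mu_N\lesssim\mu_N .
$$
So there is a constant $K$, independent of $N$, such that
$$
1+\mathbb E_xC_N\le K\mu_N\qquad\text{whenever }|x|\le N. \tag{9}
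$$

Start the walks at $o$, and let $\tau$ be the first time $n$ with $C_n>\mu_N/2$. At most $\mu_N/2$ collisions are counted before $\tau$, so
$$
C_N\le\frac{\mu_N}2+\mathbf 1_{\{\tau\le N\}}\,(1+C_{\tau+N}-C_\tau).
$$
If $\tau\le N$, then at time $\tau$ all three walks are at one vertex $x$, and $|x|\le N$. Taking expectations, the strong Markov property and (9) give
$$
\mu_N\le\frac{\mu_N}2+\mathbb P_o(\tau\le N)\,K\mu_N .
$$
Hence $\mathbb P_o(C_N>\mu_N/2)=\mathbb P_o(\tau\le N)\ge1/(2K)$ for every $N\ge3$. It follows that
$$
\mathbb P_o(F)\ge\mathbb P_o\big(C_N>\mu_N/2\text{ for infinitely many }N\big)\ge\frac1{2K}>0 .
$$

**The event $F$ has probability zero or one.** The Hewitt–Savage law [8] states that an event determined by an i.i.d. sequence has probability $0$ or $1$ if it is invariant under every permutation of finitely many terms.

The teeth are finite, so each walk makes infinitely many horizontal steps. These steps form a simple random walk on $\mathbb Z$, so each walk returns to $o$ infinitely often. Let $\xi_k$ be the triple formed by the $k$-th excursions of $X$, $Y$ and $Z$ from $o$. The sequence $(\xi_k)_{k\ge1}$ is i.i.d. and determines the three walks.

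Permute $\xi_1,\dots,\xi_m$. For each walk, the time of its $m$-th return to $o$ is unchanged, and so is its position at every later time. Thus $C_N$ changes by at most the largest of these three return times, which does not depend on $N$. Since $\mu_N\to\infty$, the event $F$ is invariant.

Therefore $\mathbb P_o(F)=1$. By (8), this **proves (b)** and completes the proof of the theorem. ∎
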